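\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Oblivious RAM Simulation \\ via a Single Multilevel Hash Table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A client, Alice, keeps $n$ words on a server, Bob, and wants to read and
write them without revealing which ones she uses. Goodrich and
Mitzenmacher showed that she can do so, with $O(n)$ server space and
negligible error, at an amortized overhead of $O(\log^2 n)$ if her
private memory has constant size and $O(\log n)$ if it has size
$O(n^{1/r})$ for a constant $r>1$. We give a short proof of both bounds
from one construction. Each level of our hierarchy is a plain array with
one hash function, and records that collide are handed to the next
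smaller level. There are no cuckoo tables, buckets, or dummy records, and
the error analysis is a union bound.
\end{abstract}

\section{Introduction}

Alice has more data than she can hold, so she rents memory from Bob, who
follows her instructions but watches what she does. Encryption hides the
contents of her cells. It does not hide their addresses, and these may say
a great deal about her computation. In the \emph{oblivious RAM simulation}
problem~\cite{GO}, Alice must carry out an arbitrary sequence of reads and
writes to a memory of size $n$ in such a way that Bob learns only $n$ and
the length of the sequence. The \emph{overhead} is the time she spends per
simulated access.

The classical solution is a hierarchy of hash tables of doubling sizes.
Each table is expected to hold all the records assigned to it, except with
negligible probability, while being cheap to search and cheap to build
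obliviously. Much of the difficulty of the subject lies in meeting these
three demands together. In this paper we drop the first one.

\subsection{Our Results}

We reprove the main theorem of Goodrich and Mitzenmacher~\cite{GM} in
full. With $O(n)$ space at the server, Alice achieves amortized overhead
$O(\log^2 n)$ using $O(1)$ private memory, and $O(\log n)$ using
$O(n^{1/r})$ private memory for any constant $r>1$. In both cases the
error is negligible. The precise statement is Theorem~\ref{thm:main}.

The idea is to let a constant fraction of a level's records collide. Each
cell keeps one record, and the others are passed to the next smaller
level. Whenever a level is rebuilt, all the smaller levels are being
emptied anyway, so they have room. Thus the same $O(\log n)$ arrays serve
as the levels of the hierarchy and as one another's overflow space. An
access probes one cell per level, and rebuilding a level takes two sorts.

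Apart from the textbook operations on private memory, the only result we
use without proof is the AKS sorting network. We use it only in the
constant-memory case, where~\cite{GM} uses it too.

\subsection{Previous Related Results}

The hierarchy, its rebuilding schedule, and the rule that no address is
looked up twice under the same hash function are due to Goldreich and
Ostrovsky~\cite{GO}. Goodrich and Mitzenmacher~\cite{GM} make the large
levels cuckoo tables. Their proof needs a parallel cuckoo hashing
algorithm and its oblivious simulation, tail bounds for components of the
cuckoo graph and for stashes of non-constant size, a different kind of
table for the small levels, and the shared stash of Goodrich
\emph{et al.}~\cite{GMOT}.

Chan \emph{et al.}~\cite{CGLS} fill gaps in that oblivious cuckoo
construction and give a simpler alternative, a two-tier table. With the
balancing method of Kushilevitz \emph{et al.}~\cite{KLO}, it gives
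overhead $O(\log^2 n/\log\log n)$ in constant memory. This is the simplest
earlier hierarchical route to the first bound that we know. It needs a
concentration bound for the overflow from buckets and a second table at
each level. Its lookups scan buckets of non-constant size, so it does not
by itself give the second bound. The tree-based schemes~\cite{Path,Circuit}
have short descriptions, but they need a delicate stash analysis, and for
words of $O(\log n)$ bits their recursive position maps cost order
$\log^2 n$ even with $n^{1/r}$ private memory.

OptORAMa~\cite{Opt}, building on PanORAMa~\cite{Pan}, attains overhead
$O(\log n)$ in constant memory. That result is stronger than the one
proved here, and its proof is far longer. FutORAMa~\cite{Fut} streamlines
it when Alice has more private memory. These schemes divide each level
into bins and give it an overflow structure of its own.

Two earlier ideas are closest to ours. The first is the multilevel hashing
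of Broder and Karlin~\cite{BK}. Costa \emph{et al.}~\cite{Pyr} use a
variant of it for oblivious RAM, with $O(\log\log n)$ subtables
\emph{inside each level}, and obtain overhead
$O(\log^2 n\,(\log\log n)^2)$ with superlinear space. The second is to
move a level's small stash to the top of the hierarchy~\cite{GMOT,KLO}.
Falk, Noble, and Ostrovsky~\cite{Alibi} show that this leaks information
unless Alice still probes the level that the stashed record came from, at
the record's true position. Our time-stamp rule is a form of their repair.
What we add is to make the whole hierarchy one multilevel table, with a
constant fraction of each level allowed to cascade through the smaller
ones. We have not found this in earlier work.

\section{Preliminaries}

\subsection{The Model}

We make the same assumptions as~\cite{GM}. Alice has private random hash
functions, which she evaluates in constant time. She encrypts each cell
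afresh whenever she writes it, and we treat the encryption as ideal. Thus
Bob's \emph{view} is just the sequence of locations that she reads and
writes. A word has $\Omega(\log n)$ bits, and each of Bob's cells holds
$O(1)$ words. The number of simulated accesses, $T$, is at most polynomial
in $n$. Logarithms are base 2.

A simulation has \emph{error} at most $\varepsilon$ if the following hold
for every sequence of $T$ accesses. First, all the answers are correct
with probability at least $1-\varepsilon$. Second, Bob's view is within
total variation distance $\varepsilon$ of a distribution that depends only
on $n$ and $T$. The error is \emph{negligible} if it is $O(n^{-\alpha})$
for every constant $\alpha$. A subroutine is \emph{data-oblivious} if its
sequence of reads and writes is determined by the size of its input.

We speak of the \emph{small-memory case} when Alice has $O(1)$ private
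words, and of the \emph{large-memory case} when she has $O(n^{1/r})$. Our
time bounds count her private computation as well as her accesses to Bob.
We assume that $n=2^L$ is a sufficiently large power of two, by padding if
necessary.

\subsection{A Review of Multilevel Hashing}

Hash a set of keys into an array, and let every cell that is hit keep one
of its keys. Call the remaining keys the \emph{overflow}. A multilevel
table~\cite{BK} hashes the overflow into a second, smaller array, the
overflow of that into a third, and so on. We need only the following
bound on one step.

\begin{lemma}\label{lem:overflow}
If at most $3m$ keys are hashed independently and uniformly into $64m$
cells, then the overflow has more than $m$ keys with probability at most
$2^{-m}$.
\end{lemma}

\begin{proof}
Reveal the hash values one at a time, and call a key \emph{late} if its
cell has been hit before. The size of the overflow is the number of late
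keys. Whatever the earlier values are, a key is late with probability at
most $3/64$. So any fixed $m$ keys are all late with probability at most
$(3/64)^m$. There are at most $2^{3m}$ sets of $m$ keys, and
$2^{3m}(3/64)^m\le 2^{-m}$.
\end{proof}

\section{Hashing with Overflow Obliviously}

\subsection{Data-Oblivious Sorting}

Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS} construct, for every $m$, a
sorting network on $m$ inputs with $O(m\log m)$ comparators. Alice runs a
comparator by reading two cells and writing both back. As
in~\cite{GO,GM}, this gives a data-oblivious sort that takes $O(m\log m)$
time in the small-memory case.

For the large-memory case we use a variant of Leighton's
columnsort~\cite{Lei}, a method also used for oblivious external sorting
in~\cite{CC}. Let $M=n^{1/r}$. An array of length $m\le M$ is sorted in
private memory. A longer array is padded with keys $+\infty$ to length
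$s^3$, where $s=\lceil m^{1/3}\rceil$, and is viewed as $s$ consecutive
\emph{blocks} of length $s^2$. Alice then makes the following recursive
calls.
\begin{enumerate}
\item Sort each block.
\item Sort each residue class of positions modulo $s$.
\item For $j=1,\dots,s-1$ in turn, sort blocks $j$ and $j+1$ together.
\end{enumerate}

\begin{lemma}\label{lem:sort}
In the large-memory case, this data-oblivious algorithm sorts $m$ items
with $O(\log n)$-bit keys in $O(m)$ time and server space, for
$M\le m=O(n)$.
\end{lemma}

\begin{proof}
Sorting a fixed set of positions commutes with replacing the keys by 0s
and 1s according to a threshold, so it is enough to check 0--1 inputs.
After step~1, the 0s of each block form a prefix, so the numbers that it
contributes to any two residue classes differ by at most one. Hence, for
some $z$, every class has between $z$ and $z+s$ zeros. After step~2, the
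first $zs$ positions hold 0s, and all positions after the first $zs+s^2$
hold 1s. So, for some $j$, all blocks before $j$ are 0 and all blocks after
$j+1$ are 1. This stays true during step~3 until blocks $j$ and $j+1$ are
sorted together. From then on the whole array is sorted.

Each recursive call has size at least $M^{2/3}$ and at most
$2s^2\le m^{3/4}$, and the sizes add up to at most $4s^3=O(m)$. Since
$m=O(M^r)$, the recursion has constant depth, so all the calls have total
size $O(m)$. They run one at a time in scratch arrays. The private sorts
take linear time, using $O(1)$ passes of radix sort with a base of order
$M^{2/3}$.
\end{proof}

\subsection{A Reduction to Sorting}

A \emph{record} is a triple $(x,v,\tau)$ consisting of an address, a
value, and a time stamp. A cell holds one record or is \emph{blank}. The
next lemma is the usual placement by padding and sorting
(see~\cite{GO,CGLS}), except that it also returns the overflow.

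\begin{lemma}\label{lem:place}
Let $A$ be an array of between $m$ and $O(m)$ cells, where $m\le n$, and
let $h$ map addresses to $\{1,\dots,64m\}$. A data-oblivious algorithm
divides the records of $A$ between
\begin{itemize}
\item a table $H$ of $64m$ cells, where $H[p]$ holds one record with
$h(x)=p$ if there is any, and is blank otherwise, and
\item an array of $m$ cells that holds the overflow,
\end{itemize}
or reports that the overflow has more than $m$ records. It uses $O(m)$
server space. It takes $O(m\log m)$ time in the small-memory case, and
$O(m)$ time in the large-memory case if $m\ge n^{1/r}$.
\end{lemma}

\begin{proof}
Copy $A$ to a scratch array, labeling each record with $h(x)$ and each
blank with $1$. Append $64m$ blanks labeled $1,\dots,64m$. Sort by label,
putting records before blanks when labels are equal. Now scan the array,
rewriting every cell. The first entry with each label keeps that label.
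Every other entry is relabeled $64m+1$ if it is a record and $64m+2$ if it
is blank. The same scan counts the overflow. Sort by label again. The
first $64m$ entries form $H$, and the next $m$ contain the whole overflow
unless it has more than $m$ records.
\end{proof}

\section{Oblivious RAM Simulations}

Let $K=2^k$ be the least power of two that is at least $\log^2 n$ in the
small-memory case, and at least $n^{1/r}$ in the large-memory case. Alice
maintains a \emph{cache} $C$ of $2K$ cells and tables $H_k,\dots,H_L$,
where $H_i$ has $64\cdot 2^i$ cells. Bob stores the tables. He also stores
the cache in the small-memory case, while Alice keeps it in the
large-memory case. Write
\[
P_i=(C,H_k,\dots,H_i),\qquad P_{k-1}=C,
\]
for the prefixes of this structure, viewed as arrays. For $i\ge k$, the
prefix $P_i$ has at most $130\cdot2^i$ cells, and $P_{i-1}$ has at least
$2^i$.

The accesses occur at times $t=1,\dots,T$. For each $i$ and each multiple
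$b$ of $2^i$, let $h_{i,b}$ be an independent random function from
addresses to cells of $H_i$. At time $0$, Alice writes a record $(x,v,0)$
for each of the $n$ addresses into the first $n$ cells of $H_L$, blanks
all other cells, and runs the rebuild phase. At each time $t\ge1$ she runs
the access phase and then the rebuild phase.

\paragraph{Access Phase.}
Let $x$ be the address requested at time $t$, and let $b_i$ be the largest
multiple of $2^i$ that is less than $t$. Whenever Alice \emph{probes} a
cell, she reads it and writes it back. If it contains the record of $x$,
she keeps that record and writes back a blank.
\begin{enumerate}
\item Probe every cell of the cache.
\item For $i=k,\dots,L$, probe one cell of $H_i$. If Alice already holds
the record of $x$ \emph{and its time stamp is greater than $b_i$}, choose
the cell uniformly at random. Otherwise choose cell $h_{i,b_i}(x)$.
\item Return the value found. Write $(x,v,t)$ to cell $K+t-b_k$ of the
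cache, where $v$ is the new value for a write and the old value for a
read.
\end{enumerate}

The test of the time stamp matters. A record that overflowed from $H_i$ is
found before Alice reaches $H_i$, and its position there is one that
collides with another record's. If she replaced such positions by random
ones, Bob would see too few collisions. This is the leak identified
in~\cite{Alibi}.

\paragraph{Rebuild Phase.}
For $i=L,L-1,\dots,k$, in this order, Alice \emph{rehashes} $H_i$ if $2^i$
divides $t$. To do so, she applies Lemma~\ref{lem:place} to all of $P_i$,
with $m=2^i$ and $h=h_{i,t}$. The resulting table replaces $H_i$. The
overflow array is written to the first $2^i$ cells of $P_{i-1}$, and the
rest of $P_{i-1}$ is blanked. If the overflow has more than $2^i$ records,
the rehash \emph{fails} and Alice halts.

Note that a successful rehash of $H_i$ only rearranges records within
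$P_i$. It is followed at once by rehashes of $H_{i-1},\dots,H_k$, which
distribute its overflow. In the access phase, $b_i$ is the time at which
$H_i$ was last rehashed, and no larger table has been rehashed since that
rehash.

\paragraph{Correctness and Analysis.}
We first show that, until a rehash fails, Alice's choice between a hashed
probe and a random one depends only on her requests, and not on where the
records happen to lie.

\begin{lemma}\label{lem:rule}
If no rehash fails before time $t$, then the access at time $t$, to
address $x$, returns the correct value. Moreover, for each $i$, it obeys
the following rule.
\begin{quote}
$(*)$\quad The probe of $H_i$ is to $h_{i,b_i}(x)$ if $x$ was not
requested at any of the times $b_i+1,\dots,t-1$, and to a fresh random
cell otherwise.
\end{quote}
\end{lemma}

\begin{proof}
We show along the way, by induction on $t$, that before each access every
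address has exactly one record, which carries its current value and the
time of its last request (or $0$ if there has been none).

Since $H_i$ was last rehashed, all rehashes have been confined to
$P_{i-1}$, and all accessed records have been written to the cache. This
has two consequences.
\begin{itemize}
\item[(a)] If the record of $x$ is in $H_i$, it is in cell $h_{i,b_i}(x)$.
\item[(b)] If its time stamp is greater than $b_i$, it is in $P_{i-1}$.
\end{itemize}
Alice probes the whole cache, and she uses hashed positions as long as she
does not hold the record. So she finds it, by (a). If $x$ was requested
after time $b_i$, then by (b) she holds the record before reaching $H_i$,
and its stamp tells her to probe at random. Otherwise its stamp is at most
$b_i$, and she probes $h_{i,b_i}(x)$ whether or not she holds it. This
proves $(*)$.

Finally, the cell written in step~3 is blank. Indeed, the last rehash of
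$H_k$ blanked cells $K+1,\dots,2K$ of the cache, and the accesses since
then have filled different ones. Successful rehashes neither lose nor copy
records, so the induction continues.
\end{proof}

\begin{lemma}\label{lem:fail}
Conditioned on any failure-free execution leading up to it, a rehash fails
with probability at most $2^{-K}$.
\end{lemma}

\begin{proof}
Consider a rehash of $H_i$ at time $t$. We claim that $P_i$ holds at most
$3\cdot2^i$ records. For $i=L$ this is clear, as there are only $2^L$
records. For $i<L$, the latest rehash of $H_{i+1}$ took place at time $t$
or $t-2^i$, and it left at most $2^{i+1}$ records in $P_i$. Since then
there have been at most $2^i$ accesses, each adding at most one record to
$P_i$, and all rehashes have been confined to $P_i$. This proves the claim.

The records have distinct addresses, and $h_{i,t}$ has not been used
before. So Lemma~\ref{lem:overflow} bounds the probability of failure by
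$2^{-2^i}\le2^{-K}$.
\end{proof}

These two lemmas give the theorem of Goodrich and Mitzenmacher.

\begin{theorem}\label{thm:main}
A memory of size $n$ has an oblivious RAM simulation that uses $O(n)$
server space, has negligible error, and has amortized overhead
\begin{itemize}
\item $O(\log^2 n)$ with $O(1)$ private memory, or
\item $O(\log n)$ with $O(n^{1/r})$ private memory, for any constant
$r>1$.
\end{itemize}
On $T$ accesses, the error is at most $(T+\log n)\,2^{-K}$, where
$K\ge\log^2 n$ in the first case and $K\ge n^{1/r}$ in the second.
\end{theorem}

\begin{proof}
There are at most $L+\sum_{i\ge k}T/2^i\le L+T$ rehashes. By
Lemma~\ref{lem:fail}, the probability that one of them fails is at most
$\varepsilon=(T+\log n)2^{-K}$, which is negligible. If none fails, all
answers are correct by Lemma~\ref{lem:rule}.

For obliviousness, fix a sequence of requests. Apart from the probes in
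step~2, all of Alice's reads and writes follow a schedule that depends only
on $n$ and $T$, unless she halts. Define the \emph{ideal view} to follow
this schedule to the end, with the probes of step~2 given by rule $(*)$.
This view is defined for all values of the hash functions, whether or not
they would cause a failure. It uses each value $h_{i,b}(x)$ at most once,
namely at the first request for $x$ in the time interval $(b,b+2^i]$.
Hence its probes are independent and uniform in their tables, and its
distribution depends only on $n$ and $T$. Now generate the real and ideal
views from the same hash functions and random choices. By
Lemma~\ref{lem:rule}, they are identical unless a rehash fails. So their
total variation distance is at most $\varepsilon$.

It remains to bound the costs. The structure $P_L$ and the scratch arrays
take $O(n)$ space. In the small-memory case, an access phase takes
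$O(K+\log n)=O(\log^2 n)$ time. Table $H_i$ is rehashed once every $2^i$
accesses, in $O(2^i\log n)$ time. Each of the $O(\log n)$ levels therefore
adds $O(\log n)$ to the amortized overhead.

In the large-memory case, the cache occupies $O(n^{1/r})$ private words.
Alice indexes it by a balanced search tree, which she rebuilds in
$O(K\log K)$ time after the rehashes that occur every $K$ accesses. Step~1
then takes $O(\log n)$ time, as does the whole access phase. A rehash of
$H_i$ takes $O(2^i)$ time, so each level adds $O(1)$ to the amortized
overhead.

The one-time setup takes $O(n\log n)$ time in the first case and $O(n)$ in
the second, no more than a later rebuild of the whole structure.
\end{proof}

\section{Conclusion and Future Work}

Both bounds of~\cite{GM} follow from one multilevel hash table whose
prefixes are rehashed on a fixed schedule. The two cases differ only in
the cache and in the sorting routine. We have not tried to optimize the
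constant $64$. Two questions remain.
\begin{itemize}
\item A rehash may leave a constant fraction of its records unplaced. Does
this slack allow an elementary $O(m\log m)$-time routine to replace the
AKS network?
\item Can cascading overflow also shorten the proof that overhead
$O(\log n)$ is possible in constant memory~\cite{Opt}?
\end{itemize}

\end{document}
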